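\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathbb A_\theta}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Hard sphere limit of the inhomogeneous Boltzmann equation]{The limit from inverse power potentials to hard spheres for the inhomogeneous Boltzmann equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
As $s\to0$, the non-cutoff Boltzmann kernel of the potential $U(r)=r^{-1/s}$ tends to the hard sphere kernel. Convergence of solutions was known for the spatially homogeneous equation. We prove it for the full equation, on the torus and in the whole space, for all time and all data of finite mass, second moments and entropy: the solutions constructed by Alexandre and Villani converge strongly, along subsequences, to DiPerna--Lions solutions. As long as a strong hard sphere solution $f^0$ exists, every renormalized solution $f^s$ converges to it at an explicit rate, which is $O(s)$ under a Dini condition on the datum. If $f^0$ is regular and relaxes to equilibrium on the torus, then
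\[
f^s=f^0+sF+o(s)\quad\text{in }L^1_2,\ \text{uniformly for }t\in[0,\infty),
\]
where $F$ solves an explicit linear equation. No smallness of the datum and no regularity of $f^s$ is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation and notations}
Let $\Omega=\TT^3$ or $\R^3$ and $\T=\partial_t+v\cdot\nabla_x$. For $0\le s<\frac18$ we consider
\begin{equation}\label{BE}
\T f^s=Q^s(f^s,f^s),\qquad f^s(0,x,v)=\fin(x,v),\qquad (x,v)\in\Omega\times\R^3 .
\end{equation}
The case $s>0$ describes the potential $r^{-1/s}$, and $s=0$ describes hard spheres. Put
\[
z=v-v_*,\quad \cos\theta=\frac{z}{|z|}\cdot\sigma,\quad v'=\frac{v+v_*}2+\frac{|z|}2\sigma,\quad v'_*=\frac{v+v_*}2-\frac{|z|}2\sigma,\quad \mathrm dV=\mathrm d\sigma\dd v_*\dd v.
\]
All kernels $B=B(|z|,\theta)$ are symmetrized, that is, supported in $0<\theta\le\frac\pi2$. We write
\[
Q_B(g,f)=\int_{\R^3\times\mathbb S^2}B\,(g'_*f'-g_*f)\dd\sigma\dd v_*,\qquad
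D_B(f)=\frac14\int B\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}\dd V.
\]
When $B$ is integrable in $\sigma$, we split $Q_B(g,f)=Q_B^+(g,f)-f\nu_B(g)$. In \eqref{BE}, $Q^s=Q_{B^s}$ with
\[
B^0=\tfrac12|z|,\qquad B^s=|z|^{1-4s}\bar b_s(\theta),\qquad \bar b_s(\theta)=b_s(\theta)+b_s(\pi-\theta).
\]
The angular function is
\begin{equation}\label{bs}
b_s(\theta)=\frac{p_s(\varphi)p_s'(\varphi)}{2\sin\theta},\qquad p_s=\frac{4^sy_s}{(1-y_s^2)^s},\qquad 2\varphi+\theta=\pi,
\end{equation}
where $y_s$ is the inverse of $\varphi_s(y)=y\int_0^1(1-y^2r^2-(1-y^2)r^{1/s})^{-1/2}\dd r$; see \cite{JKNV}.

The limit $s\to0$ was suggested in \cite[Remark 1.0.1]{GST}. Jang, Kepka, Nota and Vel\'azquez \cite{JKNV} proved that $b_s\to\frac14$ and that spatially homogeneous solutions converge weakly. Hu, Jang, Yao and Zhou \cite[Theorem 1.1]{HJYZ} proved $|b_s(\theta)-\frac14|\le Cs\theta^{-2-2s}$ on $(0,\pi]$, with an absolute constant. Thus
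\begin{equation}\label{HJ}
|\bar b_s(\theta)-\tfrac12|\le Cs\,\theta^{-2-2s},\qquad 0<\theta\le\tfrac\pi2 .
\end{equation}
They deduced the rate $O(s)$ on bounded time intervals for homogeneous solutions with weighted $W^{1,1}$ data, and pointed to the inhomogeneous equation as a further problem. That problem is the subject of this paper.

Let $\br v=(1+|v|^2)^{1/2}$. Single bars denote norms in $v$ and double bars norms in $(x,v)$:
\[
|f|_{L^1_k}=\int|f|\br v^k\dd v,\quad |f|_{W^{1,1}_k}=|f|_{L^1_k}+|\nabla_vf|_{L^1_k},\quad \|f\|_{L^1_k}=\int_\Omega|f|_{L^1_k}\dd x,\quad \|f\|_{L^\infty_k}=\sup_{x,v}\br v^k|f| .
\]
We put $H(f)=\iint f\log f\dd x\dd v$, and write $\wedge,\vee$ for minimum and maximum. We always assume
\begin{equation}\label{data}
\fin\ge0,\qquad \iint\fin\,(1+|x|^2+|v|^2+|\log\fin|)\dd x\dd v<\infty .
\end{equation}
Here and below, moments in $x$ are omitted on the torus.

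We use the renormalized formulation of Alexandre and Villani \cite{AV}. Consider a kernel
\begin{equation}\label{class}
B=|z|^\gamma b(\theta),\qquad 0\le\gamma\le1,\quad b\ge0,\qquad \eta(B):=\int b(\theta)\,\theta\dd\sigma<\infty .
\end{equation}
The cancellation lemma \cite{ADVW} states that
\[
\int B(f'_*-f_*)\dd\sigma\dd v_*=S_B*f,\qquad S_B(z)=|z|^\gamma\int b\,\big(\cos^{-3-\gamma}\tfrac\theta2-1\big)\dd\sigma .
\]
Let $\mathcal B$ be the set of concave nondecreasing $\beta\in C^1([0,\infty))$ which vanish at $0$ and are constant near infinity. For $\beta\in\mathcal B$, the expression $\beta'(f)Q_B(f,f)$ is defined as $\E_B^\beta(f)+\Gamma_B^\beta(f)$, where
\begin{align*}
\br{\E^\beta_B(f),\phi}&=\int Bf_*\beta(f)(\phi'-\phi)\dd V+\int\big(f\beta'(f)-\beta(f)\big)(S_B*f)\,\phi\dd v,\\
\Gamma_B^\beta(f)&=\int Bf'_*\big[\beta(f)+\beta'(f)(f'-f)-\beta(f')\big]\dd\sigma\dd v_*\ \ge0 .
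\end{align*}
This definition is additive in $B$. For bounded $b$ it agrees with $\beta'(f)(Q_B^+(f,f)-f\nu_B(f))$.

\begin{defn}\label{def}
A \emph{renormalized solution} for the kernel $B$ is a weakly continuous map $f:[0,\infty)\to L^1(\Omega\times\R^3)$, with $f\ge0$ and $f(0)=\fin$, such that:
\begin{itemize}
\item[(i)] total mass and momentum are conserved, $\iint f|v|^2$ and $\iint f|x-tv|^2$ never exceed their initial values, and $H(f(t))+\int_0^t\!\int_\Omega D_B(f)\le H(\fin)$ for all $t$;
\item[(ii)] for every $\beta\in\mathcal B$, $\Gamma^\beta_B(f)$ is locally integrable and there is a \emph{defect measure} $\mu_\beta\ge0$ with
\begin{equation}\label{ren}
\T\beta(f)=\E_B^\beta(f)+\Gamma_B^\beta(f)+\mu_\beta,\qquad \beta(f)|_{t=0}=\beta(\fin),
\end{equation}
in the sense of distributions on $[0,\infty)\times\Omega\times\R^3$.
\end{itemize}
For bounded $b$, it is a \emph{DiPerna--Lions solution} if all $\mu_\beta$ vanish and $Q_B^+(f,f)/(1+f)\in L^1_{\rm loc}$.
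\end{defn}

In \cite{AV} the functions $\beta$ are strictly concave. The form above follows by approximation and Fatou's lemma. By (i), there is a constant $C_T$, depending only on $T$ and $\fin$, such that
\begin{equation}\label{apriori}
\sup_{t\le T}\iint f\,(1+|x|^2+|v|^2+|\log f|)\dd x\dd v+\int_0^T\!\!\int_\Omega D_B(f)\dd x\dd t\le C_T .
\end{equation}

We use the following existence results, whose proofs apply to both choices of $\Omega$. For the kernels $B^s\one_{\theta>1/j}$ there exist DiPerna--Lions solutions $f_j$ \cite{DL,DL2}. For fixed $s>0$, a subsequence of $(f_j)$ converges strongly in $L^1((0,T)\times\Omega\times\R^3)$, for all $T$, to a renormalized solution for $B^s$ \cite{AV}. We call any such limit an \emph{Alexandre--Villani solution}.

For $K\ge2$, define $\beta_K\in\mathcal B$ by $\beta_K'(r)=(1-\log_+r/\log K)_+$. Then $\beta_K'\uparrow1$ as $K\to\infty$, and
\begin{equation}\label{betaK}
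0\le r-\beta_K(r)\le\frac{r\log_+r}{\log K}.
\end{equation}
We call a renormalized solution \emph{admissible} if
\begin{equation}\label{adm}
\mu_{\beta_K}([0,T)\times\Omega\times\R^3)\le\frac{16\,C_T}{\log K}\qquad\text{for all }K\ge2,\ T>0 .
\end{equation}

\subsection{Main results}
The first theorem establishes the limit under \eqref{data} alone.

\begin{thm}\label{T1}
Every Alexandre--Villani solution is admissible. Let $s_n\to0$, and let $f^{s_n}$ be admissible solutions of \eqref{BE}. Then there are a subsequence and a DiPerna--Lions solution $f^0\in C([0,\infty);L^1)$ of the hard sphere equation such that
\[
\sup_{t\le T}\|f^{s_n}(t)-f^0(t)\|_{L^1_k}\to0\qquad\text{for all }T>0,\ 0\le k<2 .
\]
For each $\beta\in\mathcal B$, the defect measures of $f^{s_n}$ tend to zero on compact sets.
\end{thm}

\begin{rmk}
Theorem \ref{T1} is the counterpart, at the hard sphere end of the family of inverse power laws, of the Landau approximation proved in \cite{AV2} at the Coulomb end. It does not assert that the limit is unique. Indeed, non-uniqueness of renormalized hard sphere solutions has been announced in \cite{OAI}. The removal of the defect measure for hard potentials has been announced in \cite{LN}. We do not use that result; solutions without defect are trivially admissible.
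\end{rmk}

We turn to rates. A \emph{strong solution} on $[0,T)$ is a nonnegative distributional solution $u\in C([0,T);L^1)$ such that
\[
\Lambda_u(t):=\operatorname*{ess\,sup}_x|u(t,x,\cdot)|_{L^1_6}\in L^1_{\rm loc}([0,T)).
\]
The regularity of the datum is measured by
\[
\omega(r)=\sup_{\xi\in\R^6,\ |\xi|\le r}\|\fin(\cdot-\xi)-\fin\|_{L^1_5}.
\]
The next two theorems do not require admissibility.

\begin{thm}\label{T2}
Let $\|\fin\|_{L^1_5}<\infty$ and $0<T\le\infty$. Suppose that the hard sphere equation has a strong solution $f^0$ on $[0,T)$ with $L:=\int_0^T(1+t)\Lambda_{f^0}\dd t<\infty$. Then, for $0<s<\frac18$, every renormalized solution $f^s$ of \eqref{BE} satisfies
\begin{equation}\label{rate}
\sup_{t<T}\|f^s(t)-f^0(t)\|_{L^1_2}\le Cs\Big(1+\int_{e^{-1/s}}^1\frac{\omega(r)}r\dd r\Big),
\end{equation}
where $C$ depends only on $L$ and $\|\fin\|_{L^1_5}$.
\end{thm}

The right side of \eqref{rate} equals $C(s+\int_0^1\omega(e^{-a/s})\dd a)$, so it always tends to zero. It is $O(s)$ when $\int_0^1\omega(r)r^{-1}\dd r<\infty$, a condition which allows discontinuous data. The hypothesis on $f^0$ holds for a short time when $\fin$ is bounded by a Maxwellian \cite{KS}. It holds with $T=\infty$ for small Gaussian-bounded data in $\R^3$ \cite{IS}, for which $\Lambda_{f^0}\le C(1+t)^{-3}$.

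On the torus $\Lambda_{f^0}$ does not decay, and large times need a different argument. Define
\begin{equation}\label{Bdot}
\dot B=|z|\big(\dot b(\theta)+\dot b(\pi-\theta)-2\log|z|\big),\qquad \dot b(\theta)=\tfrac12\cot^2\tfrac\theta2-\log\sin\tfrac\theta2 .
\end{equation}

\begin{thm}\label{T3}
Let $\Omega=\TT^3$. Suppose that the hard sphere equation has a global solution $f^0\ge0$ such that, for a global Maxwellian $M$ and some $\lambda_0>0$,
\begin{equation}\label{hyp}
\inf_{t,x}\int f^0\dd v>0,\qquad \|f^0(t)-M\|_{L^\infty_{20}}+\|\nabla_{x,v}(f^0(t)-M)\|_{L^\infty_{20}}\le Ce^{-\lambda_0t}.
\end{equation}
Let $F$ be the solution of
\begin{equation}\label{F}
\T F=Q^0(f^0,F)+Q^0(F,f^0)+Q_{\dot B}(f^0,f^0),\qquad F(0)=0 .
\end{equation}
Then $\|F(t)\|_{L^\infty_{12}}$ decays exponentially and, uniformly over all renormalized solutions $f^s$ of \eqref{BE},
\[
\sup_{t\ge0}\|f^s(t)-f^0(t)\|_{L^1_2}\le Cs,\qquad \lim_{s\to0}\ \sup_{t\ge0}\Big\|\frac{f^s(t)-f^0(t)}s-F(t)\Big\|_{L^1_2}=0 .
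\]
\end{thm}

Condition \eqref{hyp} holds for smooth data near a Maxwellian \cite{MN}, but it is not a smallness condition. By the exponential $H$-theorem of \cite{GMM} and interpolation, it holds for any solution whose polynomially weighted Sobolev norms are bounded in time and whose density is bounded below.

\begin{rmk}[Optimality]
A first order expansion was anticipated, for the homogeneous equation, in \cite[Remark 1.2]{HJYZ}. Theorem \ref{T3} shows that the error is exactly of order $s$ unless $Q_{\dot B}(f^0,f^0)\equiv0$. To see that the order $s$ is attained, take a nonstationary homogeneous solution $f^0$ satisfying \eqref{hyp}. For $c>0$, $f_c=c^{-4}f^0(t,v/c)$ is another one, and
\[
Q_{\dot B}(f_c,f_c)(cv)=c^{-4}\big(Q_{\dot B}-4\log c\;Q^0\big)(f^0,f^0)(v).
\]
This vanishes identically for at most one value of $c$.
\end{rmk}

\subsection{Main difficulties}

\subsubsection{Loss of both compactness mechanisms}
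The stability theory of \cite{DL} needs a finite collision frequency, which $B^s$ does not have. The theory of \cite{AV} obtains strong compactness from the angular singularity, which disappears as $s\to0$. Passing to the limit in \eqref{ren} therefore gives only an inequality, because the grazing part of $\Gamma^\beta_B$ may leave a positive source. The estimate of \cite{ADVW} bounds this part by $D_B(f)$ plus a term quadratic in $f$, and that term is not known to be integrable in $x$. Lemma \ref{Lent} is a truncated version whose remainder is linear in $f$ and small for grazing kernels. It shows that the source is $O(1/\log K)$ for $\beta=\beta_K$. For a fixed kernel, a related control of the defect measure by the entropy dissipation is due to Ars\'enio and Saint-Raymond \cite{ASR}.

\subsubsection{Absence of an error equation}
The proof in \cite{HJYZ} estimates the equation satisfied by $(f^s-f^0)/s$. A renormalized solution satisfies no such equation, and has no known moment beyond the energy. We derive instead an inequality for $f^s\wedge G$, where $G$ is a regular approximate solution, and we recover $|f^s-G|$ from mass conservation and the energy inequality. The argument combines Kruzhkov's device \cite{Kr} with the $L^1$ approach to weak--strong uniqueness of Lions \cite{Li} and the $L^1_2$ cancellation of \cite{DB,MW}. By \eqref{HJ}, the angles $\theta>e^{-1/s}$ carry a bounded cross section. The remaining angles are so small that a mollification at scale $e^{-1/s}$ suffices to treat them.

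\subsubsection{Infinite time}
On the torus the stability estimate loses a factor $e^{Ct}$, and the linearized decay cannot be applied to a renormalized solution. We construct a global solution $u=f^0+sF+o(s)$ of a cutoff equation which approximates $f^s$ to all orders in $s$ up to time $s^{-1/4}$. By that time $f^s$ has dissipated almost all of its relative entropy. The entropy inequality then keeps it near $M$.

\subsection{Outline of the paper}
Section \ref{S2} contains the estimates on the kernel and on grazing collisions. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Estimates of the kernel and of the grazing collisions}\label{S2}

Let $\A$ denote the average over the circle of vectors $\sigma$ with deviation angle $\theta$. For $\kappa\in[0,1]$ put $v(\kappa)=v+\kappa(v'-v)$. Then
\[
|v(\kappa)-v_*|=\psi_\kappa(\theta)|z|,\qquad |v'_*-v|=|z|\cos\tfrac\theta2,\qquad |v'-v|=|z|\sin\tfrac\theta2,
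\]
with $2^{-1/2}\le\psi_\kappa\le1$. Polar coordinates and rotation invariance give, for $g\ge0$,
\begin{equation}\label{cv}
\int\A g(v(\kappa))\dd v=\frac{\int g}{\psi_\kappa^{3}},\qquad \int\A g(v'_*)\dd v_*=\frac{\int g}{\cos^3\frac\theta2},\qquad \int\A g(v')\dd v_*=\frac{\int g}{\sin^3\frac\theta2}.
\end{equation}

\begin{lem}\label{Lgr}
Let $B$ be as in \eqref{class}, $\beta\in\mathcal B$ and $\phi\in C^1_c(\R^3)$. Then $0\le S_B\le C\eta(B)|z|^\gamma$, and
\begin{align}
\int B|\phi'-\phi|\dd\sigma\dd v&\le C\eta(B)\br{v_*}^2|\nabla\phi|_{L^1_2},\label{gr1}\\
|\br{\E^\beta_B(f),\phi}|&\le C\eta(B)\,(\sup\beta)\,|f|_{L^1_2}|\phi|_{W^{1,1}_2}.\label{gr2}
\end{align}
\end{lem}

\begin{proof}
The bound on $S_B$ is immediate. We have $|\phi'-\phi|\le\theta|z|\int_0^1|\nabla\phi(v(\kappa))|\dd\kappa$ and $|z|^{1+\gamma}\le C\br{v(\kappa)}^2\br{v_*}^2$, so \eqref{cv} gives \eqref{gr1}. Then \eqref{gr2} follows from $0\le\beta(r)-r\beta'(r)\le\beta(r)$.
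\end{proof}

The next lemma is the key to Theorem \ref{T1}.

\begin{lem}\label{Lent}
Let $B$ be as in \eqref{class}, $0\le f\in L^1_2(\R^3)$, and $\phi\in C_c^1(\R^3)$ with $0\le\phi\le1$. For $K\ge2$,
\begin{equation}\label{ent}
\int\Gamma_B^{\beta_K}(f)\,\phi\dd v\le\frac{16}{\log K}D_B(f)+CK\eta(B)\,|f|_{L^1_2}|\phi|_{W^{1,1}_2}.
\end{equation}
\end{lem}

\begin{proof}
By monotone convergence we may assume that $b$ is bounded. Put
\[
w=(f\vee1)\wedge K,\quad \ell=\log\frac w{w'},\quad a=ff_*,\quad a'=f'f'_*,\quad W=\phi\vee\phi',\quad \Psi(\ell)=\ell-1+e^{-\ell}\ge0 .
\]
Since $-\beta_K''(r)=\one_{1<r<K}/(r\log K)$, Taylor's formula gives
\[
\log K\,\big[\beta_K(f')+\beta_K'(f')(f-f')-\beta_K(f)\big]=\int_{w'}^w\frac{f-r}r\dd r=f\ell-w+w'\ge0 .
\]
Exchange pre- and post-collisional velocities. The left side of \eqref{ent} is then at most $I/\log K$, where
\[
I=\int BWf_*(f\ell-w+w')\dd V<\infty .
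\]
The same exchange preserves $W$ and changes the sign of $\ell$. Hence
\begin{equation}\label{I1}
I=\frac12\int BW(a-a')\ell\dd V+J,\qquad J=\int BWf_*(w'-w)\dd V .
\end{equation}
Next, $f\ell-w+w'=f\Psi(\ell)+(f-w)(1-e^{-\ell})$. The last product is nonnegative, because $\ell\ge0$ when $f>K$ and $\ell\le0$ when $f<1$. Therefore
\begin{equation}\label{I2}
I\ge\int BWa\Psi(\ell)\dd V=\frac12\int BW\big[a\Psi(\ell)+a'\Psi(-\ell)\big]\dd V .
\end{equation}

We claim that, for all $a,a'\ge0$ and $\ell\in\R$,
\begin{equation}\label{I3}
(a-a')\ell\le4(a-a')\log\frac a{a'}+\frac12\big[a\Psi(\ell)+a'\Psi(-\ell)\big].
\end{equation}
By symmetry, the only nontrivial case is $a>a'>0$ and $\ell>4\log(a/a')$. In that case
\[
(a-a')\ell\le a'\ell(e^{\ell/4}-1)\le\tfrac12a'(e^\ell-1-\ell)=\tfrac12a'\Psi(-\ell).
\]
The second inequality follows by comparing power series, since $2(j+1)\le4^j$ for $j\ge1$. This proves \eqref{I3}.

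From \eqref{I1}--\eqref{I3} we get $I\le8D_B(f)+\frac12I+J$, that is, $I\le16D_B(f)+2J$. Finally, $W(w'-w)\le w'\phi'-w\phi+K|\phi'-\phi|$, so the cancellation lemma gives
\[
J\le\int w\phi\,(S_B*f)\dd v+K\int Bf_*|\phi'-\phi|\dd V .
\]
Lemma \ref{Lgr} completes the proof.
\end{proof}

We shall use the classical inequality
\begin{equation}\label{ark}
Q_B^+(f,f)\le Af\nu_B(f)+\frac1{\log A}\int B(f'f_*'-ff_*)\log\frac{f'f'_*}{ff_*}\dd\sigma\dd v_*,\qquad A>1 .
\end{equation}
Together with \eqref{apriori}, it shows that $\beta'(f)Q_B^+(f,f)$ and $\beta'(f)f\nu_B(f)$ are locally uniformly integrable. This holds, for fixed $\beta\in\mathcal B$, over any family of functions and kernels satisfying \eqref{apriori} and $B\le C\br z$.

For an angle $\theta_0$ we write
\[
B_>=B^s\one_{\theta>\theta_0},\qquad B_<=B^s\one_{\theta\le\theta_0},
\]
and we use the same subscripts for $Q$, $\nu$ and $S$. By \eqref{HJ},
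\begin{equation}\label{eta}
\eta(B_<)\le C(\theta_0^3+s\theta_0^{1-2s}).
\end{equation}

\begin{lem}\label{Ladm}
Every Alexandre--Villani solution is admissible.
\end{lem}

\begin{proof}
Let $f_j\to f$ be the approximating sequence. Fix $\beta=\beta_K$ and $\theta_0>0$. Along a subsequence, $|f_j-f|_{L^1_1}\to0$ for almost every $(t,x)$. Hence $\beta'(f_j)Q_>(f_j,f_j)\to\beta'(f)Q_>(f,f)$ locally in measure, and in $L^1_{\rm loc}$ by uniform integrability. Put $B_j=B_<\one_{\theta>1/j}$. Comparing \eqref{ren} for $f_j$ and for $f$, we obtain
\[
\mu_\beta+\Gamma^\beta_{B_<}(f)+\E^\beta_{B_<}(f)=\lim_{j\to\infty}\big(\Gamma^\beta_{B_j}(f_j)+\E^\beta_{B_j}(f_j)\big)
\]
in the sense of distributions. Test with $\phi\in C_c^\infty([0,T)\times\Omega\times\R^3)$, $0\le\phi\le1$. Lemmas \ref{Lgr} and \ref{Lent} give
\[
\br{\mu_\beta,\phi}\le\frac{16C_T}{\log K}+C_{K,\phi,T}\,\eta(B_<).
\]
Let $\theta_0\to0$, and then $\phi\uparrow1$.
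\end{proof}

The last lemma of this section identifies the first variation of the kernel.

\begin{lem}\label{Lker}
For $z\neq0$ and $0<\theta\le\frac\pi2$, $(B^s-B^0)/s\to\dot B$ as $s\to0$. Moreover,
\begin{equation}\label{diff}
|B^s-B^0|\le Cs\,\theta^{-2}\br z^2\qquad\text{for }\theta\ge e^{-1/s}.
\end{equation}
\end{lem}

\begin{proof}
The bound \eqref{diff} follows from \eqref{HJ}, from $\theta^{-2s}\le e^2$, and from
\begin{equation}\label{zz}
\big||z|^{1-4s}-|z|\big|\le Cs\,(1+|z|\log_+|z|).
\end{equation}
For the limit, we start from
\[
\varphi_s'(y)=\int_0^1\frac{(1-r^{1/s})\dd r}{(1-y^2r^2-(1-y^2)r^{1/s})^{3/2}},\qquad \frac1{\sqrt{1-y^2}}=\int_0^1\frac{\mathrm dr}{(1-y^2r^2)^{3/2}} .
\]
Substitute $r=\tau^s$ and put $q=1-y^2\tau^{2s}$. Then
\[
\frac1s\Big(\varphi_s'(y)-\frac1{\sqrt{1-y^2}}\Big)=\int_0^1\Big[\frac{1-\tau}{(q-(1-y^2)\tau)^{3/2}}-\frac1{q^{3/2}}\Big]\tau^{s-1}\dd\tau .
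\]
Since $q(1-\tau)\le q-(1-y^2)\tau\le q$, the bracket is at most $(1-y^2)^{-3/2}\tau(1-\tau)^{-1/2}$ in absolute value. So the integral converges, locally uniformly in $y\in[0,1)$, to
\[
(1-y^2)^{-3/2}\int_0^1\big((1-\tau)^{-1/2}-1\big)\frac{\mathrm d\tau}\tau=(1-y^2)^{-3/2}\log4 .
\]
Thus $\varphi_s(y)=\arcsin(4^sy)+o(s)$ in $C^1_{\rm loc}([0,1))$. Inverting, we find in $C^1_{\rm loc}([0,\frac\pi2))$
\[
4^sy_s=\sin\varphi+o(s),\qquad p_s^2=\sin^2\varphi\,(1-4s\log\cos\varphi)+o(s).
\]
By \eqref{bs}, $b_s=(p_s^2)'/(4\sin2\varphi)=\frac14+s(\frac12\tan^2\varphi-\log\cos\varphi)+o(s)=\frac14+s\dot b(\theta)+o(s)$. Expanding $|z|^{1-4s}$ gives \eqref{Bdot}.
\end{proof}

\section{Convergence of renormalized solutions}\label{S3}

Let $f_n=f^{s_n}$ be admissible. We split $B^{s_n}$ at $\theta_0=s_n^{1/4}$. By \eqref{HJ} and \eqref{eta},
\[
B_>\le C\br z,\qquad B_>\to B^0\ \text{pointwise},\qquad \eta(B_<)\to0 .
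\]
Write $Q_n^+=Q_>^+(f_n,f_n)$ and $\nu_n=\nu_>(f_n)$. Equation \eqref{ren} becomes
\begin{equation}\label{eqn}
\T\beta(f_n)=\beta'(f_n)(Q_n^+-f_n\nu_n)+\tilde\mu_n^\beta+\E^\beta_{B_<}(f_n),
\end{equation}
where $\tilde\mu_n^\beta\ge0$ is the sum of $\Gamma^\beta_{B_<}(f_n)$ and the defect measure. The last term tends to zero in distributions by \eqref{gr2}. By Lemma \ref{Lent} and \eqref{adm},
\begin{equation}\label{mun}
\limsup_{n\to\infty}\tilde\mu_n^{\beta_K}\big([0,T)\times\Omega\times\{|v|\le R\}\big)\le\frac{32\,C_T}{\log K}\qquad\text{for every }R .
\end{equation}
By \eqref{apriori}, we may extract a subsequence which converges weakly in $L^1((0,T)\times\Omega\times\R^3)$, for all $T$, to some $f$, and which generates a Young measure. For bounded continuous $g=g(r)$, we denote by $\overline g$ the weak limit of $g(f_n)$. Put $Q^+=Q_{B^0}^+(f,f)$ and $\nu=\nu_{B^0}(f)$. Both are finite almost everywhere.

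The following lemma adapts the compactness of the gain term found by Lions \cite{Li}.

\begin{lem}\label{Lcomp}
Along a subsequence, $\nu_n\to\nu$ in $L^1_{\rm loc}$ and $Q_n^+\to Q^+$ locally in measure. For every $\beta\in\mathcal B$,
\begin{equation}\label{wl}
\beta'(f_n)Q_n^+\rightharpoonup\overline{\beta'}\,Q^+,\qquad \beta'(f_n)f_n\nu_n\rightharpoonup\overline{r\beta'}\,\nu\qquad\text{weakly in }L^1_{\rm loc}.
\end{equation}
\end{lem}

\begin{proof}
We use the averaging lemma \cite{DLM} in the following form. Suppose that $g_n$ is bounded in $L^\infty$ and $\T g_n=a_n+\operatorname{div}_vc_n$, where $a_n,c_n$ are locally bounded sequences of measures. Then $\int g_n\psi\dd v$ is relatively compact in $L^1_{\rm loc}$ for each $\psi\in C_c^\infty(\R^3)$.

By \eqref{eqn}, \eqref{mun}, \eqref{ark} and \eqref{gr2}, this applies to $g_n=\beta_K(f_n)$. After a diagonal extraction, for every integer $K\ge2$ and almost every $(t,x)$,
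\[
u_n:=\beta_K(f_n)\one_{|v|\le K}\ \rightharpoonup\ u:=\overline{\beta_K}\,\one_{|v|\le K}\qquad\text{weakly-$*$ in }L^\infty(\R^3_v).
\]
Fix such a point $(t,x)$. Then $u_n\otimes u_n\rightharpoonup u\otimes u$, so $Q^+_{B^0}(u_n,u_n)\rightharpoonup Q^+_{B^0}(u,u)$. These functions are supported in $|v|\le2K$. They are bounded in $H^1$ by the estimate $|Q_{B^0}^+(g,g)|_{\dot H^1}\le C|\br v^2g|^2_{L^2}$ of \cite{BD}. So they converge in $L^1(\R^3_v)$. Since $B_>\to B^0$ boundedly for bounded $z$, we conclude that
\[
Q_>^+(u_n,u_n)\to Q_{B^0}^+(u,u)\ \text{ in }L^1(\R^3_v),\qquad \nu_>(u_n)\to\nu_{B^0}(u)\ \text{ pointwise and locally boundedly.}
\]

It remains to remove the truncation. By \eqref{betaK}, \eqref{apriori} and interpolation, $\int_0^T\|f_n-u_n\|_{L^1_1}\dd t\le C(\log K)^{-1/2}$. Moreover,
\[
|Q_n^+-Q^+_>(u_n,u_n)|_{L^1}\le C|f_n|_{L^1_1}|f_n-u_n|_{L^1_1},\qquad |\nu_n-\nu_>(u_n)|\le C\br v|f_n-u_n|_{L^1_1}.
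\]
As $K\to\infty$, the first bound tends to zero in measure in $(t,x)$ and the second in $L^1_{\rm loc}$, uniformly in $n$. The same estimates hold for $f$ and $u$. This proves the first two assertions. Egorov's theorem and the uniform integrability given by \eqref{ark} yield \eqref{wl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Lemma \ref{Ladm}. Write $g^\#(t,x,v)=g(t,x+tv,v)$. For $\beta\in\mathcal B$ set
\[
A_\beta(t)=\beta(\fin)+\int_0^t\big(\overline{\beta'}\,Q^+-\overline{r\beta'}\,\nu\big)^\#\dd\tau,\qquad A_\beta\in C([0,\infty);L^1_{\rm loc}).
\]
Let $\phi\in C_c^\infty(\Omega\times\R^3)$. Test \eqref{eqn} with $\phi(x-\tau v,v)$ on $0\le\tau\le t$ and use \eqref{wl} and \eqref{gr2}. For almost every $t<T$,
\begin{equation}\label{char}
\iint\big(\beta(f_n^\#(t))-A_\beta(t)\big)\phi\dd x\dd v=\int_{\{\tau\le t\}}\phi(x-\tau v,v)\dd\tilde\mu_n^\beta+o(1),
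\end{equation}
where $o(1)\to0$ as $n\to\infty$, uniformly in $t$.

\textbf{Step 1}: \emph{Weak convergence at every time.}
Take $\beta=\beta_K$ and $|\phi|\le1$. By \eqref{mun}, \eqref{betaK} and weak continuity in time,
\[
\limsup_{n\to\infty}\ \sup_{t\le T}\Big|\iint\big(f_n^\#(t)-A_{\beta_K}(t)\big)\phi\dd x\dd v\Big|\le\frac{33\,C_T}{\log K}.
\]
The bound does not depend on $\phi$. Hence $\sup_{t\le T}\|A_{\beta_K}-A_{\beta_{K'}}\|_{L^1}\to0$ as $K,K'\to\infty$, and $f_n^\#(t)$ converges in distributions to $\lim_KA_{\beta_K}(t)$, uniformly in $t\le T$. This limit is a representative of $f^\#$, which we now fix. By \eqref{apriori}, $f\in C([0,\infty);L^1)$ and
\begin{equation}\label{wk}
f_n^\#(t_n)\rightharpoonup f^\#(t)\quad\text{weakly in $L^1$ whenever }t_n\to t .
\end{equation}

\textbf{Step 2}: \emph{The limit equation.}
Since $r\beta_K'\le\beta_K$, \eqref{eqn} and \eqref{wl} give $\T\overline{\beta_K}\ge-\nu\overline{\beta_K}$. For almost every $(x,v)$, the function $\nu^\#$ is locally integrable in $t$, and therefore $\overline{\beta_K}^{\,\#}\exp\int_0^t\nu^\#$ agrees almost everywhere with a nondecreasing function of $t\in(0,\infty)$. Since $\overline{\beta_K}\uparrow f<\infty$, the same is true of $f^\#\exp\int_0^t\nu^\#$. In particular, $\int_0^T(f\nu)^\#\dd t<\infty$ for almost every $(x,v)$.

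We can now let $K\to\infty$ in the definition of $A_{\beta_K}$, using monotone convergence for the gain and the loss separately:
\begin{equation}\label{mild}
f^\#(t)=\fin+\int_0^t(Q^+-f\nu)^\#\dd\tau .
\end{equation}
Both terms are integrable along almost every characteristic. The chain rule gives \eqref{ren} for $B^0$ with $\mu_\beta=0$. It also gives
\begin{equation}\label{log}
\log(1+f^\#(t))=\log(1+\fin)+\int_0^t\Big(\frac{Q^+-f\nu}{1+f}\Big)^\#\dd\tau,
\end{equation}
whence $Q^+/(1+f)\in L^1_{\rm loc}$.

\textbf{Step 3}: \emph{Strong convergence.}
We follow the convexity argument of \cite{Li}. Define $\alpha_K\in\mathcal B$ by $\alpha_K'(r)=\beta_K'(r)/(1+r)$, so that $\alpha_K(r)\le\log(1+r)$. For $\phi\ge0$, \eqref{char} gives
\[
\iint\log(1+f_n^\#(t))\,\phi\ge\iint A_{\alpha_K}(t)\,\phi-o(1).
\]
This extends to every $t<T$, because the left side is upper semicontinuous in $t$. By Jensen's inequality,
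\[
\overline{(1+r)^{-1}}\ge(1+f)^{-1},\qquad \overline{r(1+r)^{-1}}\le f(1+f)^{-1}.
\]
Thus $\lim_K\iint A_{\alpha_K}(t)\phi\ge\iint\log(1+f^\#(t))\phi$, by monotone convergence and \eqref{log}.

Let $t_n\to t$, and put $g_n=f_n^\#(t_n)$ and $g=f^\#(t)$. The preceding inequalities and \eqref{wk} imply
\[
\limsup_{n\to\infty}\iint\Big[\log(1+g)+\frac{g_n-g}{1+g}-\log(1+g_n)\Big]\phi\dd x\dd v\le0 .
\]
By strict concavity of the logarithm, $g_n\to g$ locally in measure. By \eqref{apriori}, the convergence holds in $L^1_k$ for $k<2$. Since $(t_n)$ is arbitrary, it is uniform on bounded time intervals.

Property (i) of Definition \ref{def} passes to the limit by this convergence and Fatou's lemma. So $f^0=f$ is a DiPerna--Lions solution. Finally, we pass to the limit in \eqref{eqn} and compare with the equation for $\beta(f)$. This gives $\tilde\mu_n^\beta\to0$ in distributions, and hence on compact sets.
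\end{proof}

\section{Convergence rate estimate in \texorpdfstring{$L^1_2$}{L12} norm}\label{S4}

In this section $f$ is any renormalized solution for $B^s$, and $e^{-1/s}\le\theta_0<1$. By \eqref{HJ} and \eqref{eta},
\begin{equation}\label{split}
\int B_>\dd\sigma\le C\br z,\qquad \eta:=\eta(B_<)\le C\theta_0(s+\theta_0^2),
\end{equation}
with absolute constants.

\begin{lem}\label{Lmin}
Let $T<\infty$. Let $G\ge0$ and $\nabla_{x,v}G$ be bounded and continuous on $[0,T]\times\Omega\times\R^3$. Suppose that $\|G(t)\|_{L^1_3}$ is bounded, and that
\[
N(t):=\sup_x|G|_{W^{1,1}_4}\in L^1(0,T),\qquad R:=\T G-Q_>(G,G)\in L^1(0,T;L^1_2).
\]
Then, for $t\le T$,
\[
\|f(t)-G(t)\|_{L^1_2}\le Ce^{C\int_0^t\sup_x|G|_{L^1_3}}\Big(\|\fin-G(0)\|_{L^1_2}+\int_0^t\big(\|R\|_{L^1_2}+\eta\|\fin\|_{L^1_2}N\big)\dd\tau\Big).
\]
\end{lem}

\begin{proof}
Put $m=f\wedge G$ and $\chi=\one_{f>G}$. In Steps 1 and 2, integrals without differentials are taken over all variables.

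\textbf{Step 1}: \emph{An inequality for $m$.}
Fix $k>0$. In \eqref{ren}, discard the nonnegative terms $\mu_\beta$ and $\Gamma^\beta_{B_<}(f)$. Choose $\beta'=1$ on $[0,k]$ and $\beta'=0$ beyond $k+\frac1j$, and let $j\to\infty$. For every test function $\phi\ge0$ supported in $t<T$,
\begin{align*}
-\int(f\wedge k)\T\phi-\int_{t=0}(\fin\wedge k)\phi\ \ge{}&\int\one_{f\le k}Q_>(f,f)\phi\\
&+\int B_<f_*(f\wedge k)(\phi'-\phi)-\int k\one_{f>k}(S_<*f)\phi .
\end{align*}
By mollification and \eqref{gr1}, this holds for compactly supported $\phi\ge0$ such that $\phi$ and $\nabla_{x,v}\phi$ are continuous and $\partial_t\phi\in L^1$.

Let $0\le\varrho\in C_c^\infty((0,\epsilon))$ have integral one. Replace $\phi$ by $\phi\,\varrho(k-G)$ and integrate in $k$. We use the identities
\[
\int(f\wedge k)\varrho(k-G)\dd k=\int\big(f\wedge(G+a)\big)\varrho(a)\dd a,\qquad
\int(f\wedge k)\varrho'(k-G)\dd k=-\int\one_{f>G+a}\varrho(a)\dd a,
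\]
as well as the first one with $G'=G(v')$ in place of $G$. Letting $\epsilon\to0$ gives
\begin{equation}\label{kr}
\begin{aligned}
-\int m\T\phi-\int_{t=0}m\phi\ \ge{}&\int\big[\chi\T G+(1-\chi)Q_>(f,f)\big]\phi\\
&+\int B_<f_*\big[(f\wedge G')\phi'-m\phi\big]-\int\chi G\,(S_<*f)\phi .
\end{aligned}
\end{equation}
The limit is justified by dominated convergence. Indeed, $\one_{f\le\sup G+1}Q_>^+(f,f)$ is locally integrable, and the bracket in the grazing term is bounded by $C|\phi'-\phi|+\phi|G'-G|$ uniformly in $\epsilon\le1$.

\textbf{Step 2}: \emph{Lower bounds for the right side.}
Both $Q_>^+(f,f)$ and $Q_>^+(G,G)$ are at least $Q_>^+(m,m)$. Also $f\vee G=m+|f-G|$. Hence
\begin{equation}\label{cut}
\chi\T G+(1-\chi)Q_>(f,f)\ge Q_>(m,m)-G\,\nu_>(|f-G|)-|R| .
\end{equation}
Considering the cases $f\le G'$ and $f>G'$ separately, we find
\begin{equation}\label{graz}
(f\wedge G')\phi'-m\phi\ge-G(\phi-\phi')_+-|G'\phi'-G\phi| .
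\end{equation}
Choose $\phi=\vartheta(t)\zeta(x/n)\big(\br v\zeta(v/n)\big)^2$, where $0\le\vartheta\le1$ and $\zeta$ is a standard cutoff. On the torus, omit the factor $\zeta(x/n)$. The functions $\br v\zeta(v/n)$ are uniformly Lipschitz, so $(\phi-\phi')_+\le C\vartheta\br v|z|\theta$. By \eqref{graz} and Lemma \ref{Lgr}, applied to $G\phi$, the second line of \eqref{kr} is at least
\[
-C\eta\|\fin\|_{L^1_2}\int\vartheta N\dd t,
\]
uniformly in $n$.

Since $m\le G$, the integral $\int Q_>(m,m)\br v^2\vartheta$ converges absolutely, and it vanishes by conservation of mass and energy. The transport term coming from $\zeta(x/n)$ is $O(1/n)$. Let $n\to\infty$, and then let $\vartheta$ approach $\one_{[0,t]}$. With $Y(t)=\|f(t)-G(t)\|_{L^1_2}$, \eqref{kr} and \eqref{cut} give, for almost every $t$,
\[
\|m(t)\|_{L^1_2}\ge\|m(0)\|_{L^1_2}-\int_0^t\Big(C\sup_x|G|_{L^1_3}\,Y+\|R\|_{L^1_2}+C\eta\|\fin\|_{L^1_2}N\Big)\dd\tau .
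\]
This extends to every $t$, because the left side is upper semicontinuous in $t$.

\textbf{Step 3}: \emph{Conclusion.}
We have $Y=\|f\|_{L^1_2}+\|G\|_{L^1_2}-2\|m\|_{L^1_2}$. Moreover,
\[
\|f(t)\|_{L^1_2}\le\|\fin\|_{L^1_2},\qquad \|G(t)\|_{L^1_2}\le\|G(0)\|_{L^1_2}+\int_0^t\|R\|_{L^1_2}\dd\tau .
\]
The lemma follows from Step 2 and Gronwall's inequality.
\end{proof}

In the next two lemmas, $\|\fin\|_{L^1_5}<\infty$, and $u$ is a strong solution with datum $\fin$ for a kernel $\tilde B\ge0$ satisfying $\int\tilde B\dd\sigma\le C\br z$. Since $\|Q_{\tilde B}(u,u)\|_{L^1_5}\le C\Lambda_u\|u\|_{L^1}$, the map $t\mapsto u(t)$ is continuous in $L^1_5$. For $\xi=(\xi_1,\xi_2)\in\R^6$, the Galilean translate
\[
u_\xi(t,x,v)=u(t,x-\xi_1-t\xi_2,v-\xi_2)
\]
is again a strong solution. If $|\xi_2|\le1$, then $\Lambda_{u_\xi}\le C\Lambda_u$.

\begin{lem}\label{Ltr}
If $|\xi_2|\le1$, then $\|u_\xi(t)-u(t)\|_{L^1_5}\le e^{C\int_0^t\Lambda_u}\|\fin(\cdot-\xi)-\fin\|_{L^1_5}$.
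\end{lem}

\begin{proof}
This is the weighted $L^1$ estimate of \cite{DB,MW}. Put $h=u_\xi-u$ and $g=\frac12(u_\xi+u)$. Then $\T h=Q_{\tilde B}(g,h)+Q_{\tilde B}(h,g)$, and so
\[
\frac{\mathrm d}{\mathrm dt}\|h\|_{L^1_5}\le\iint\tilde Bg_*|h|\big(\br{v'}^5+\br{v'_*}^5+\br{v_*}^5-\br v^5\big)\dd V\dd x .
\]
Since $\br{v'}^5+\br{v_*'}^5\le(\br v^2+\br{v_*}^2)^{5/2}$, the bracket is at most $C\br v^3\br{v_*}^5$. The right side is therefore at most $C\Lambda_u\|h\|_{L^1_5}$.
\end{proof}

\begin{lem}\label{Lstab}
For $0<\delta\le1$,
\[
\|f(t)-u(t)\|_{L^1_2}\le Ce^{C\int_0^t\Lambda_u}\Big(\omega(\delta)+\frac\eta\delta\|\fin\|_{L^1_2}\int_0^t(1+\tau)\Lambda_u\dd\tau+\int_0^t\|Q_{\tilde B-B_>}(u,u)\|_{L^1_2}\dd\tau\Big).
\]
\end{lem}

\begin{proof}
Let $\varrho_\delta$ be a standard mollifier on $\R^6$ supported in $|\xi|\le\delta$. Put $G=\int u_\xi\varrho_\delta(\xi)\dd\xi$, that is,
\[
G(t,x,v)=\iint u(t,X,V)\,\varrho_\delta\big(x-X-t(v-V),\,v-V\big)\dd X\dd V .
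\]
On bounded time intervals, $G$ and $\nabla_{x,v}G$ are bounded and continuous. Moreover,
\[
\sup_x|G|_{L^1_3}\le C\Lambda_u,\qquad N\le C(1+t)\delta^{-1}\Lambda_u .
\]
By Lemma \ref{Ltr}, both $G-u$ and $u_\xi-u$, for $|\xi|\le\delta$, are bounded in $L^1_5$ by $e^{C\int_0^t\Lambda_u}\omega(\delta)$. We have $\T G=\int Q_{\tilde B}(u_\xi,u_\xi)\varrho_\delta(\xi)\dd\xi$. Also, $|Q_B(g,h)|_{L^1_2}\le C|g|_{L^1_3}|h|_{L^1_3}$ for $B=\tilde B$ and for $B=B_>$. Therefore
\[
\|\T G-Q_>(G,G)\|_{L^1_2}\le C\Lambda_ue^{C\int_0^t\Lambda_u}\omega(\delta)+\|Q_{\tilde B-B_>}(u,u)\|_{L^1_2}.
\]
Now apply Lemma \ref{Lmin}.
\end{proof}

Let $P=(1+|v|^2+|v_*|^2)^{1/2}$. This quantity is invariant under collisions, and $P\le\br v\br{v_*}$. Let $U=U(v,v_*)$ be Lipschitz and $U'=U(v',v'_*)$. Moving along the great circle from $z/|z|$ to $\sigma$, we get
\begin{equation}\label{arc}
|U'-U|\le|z|\int_0^\theta|\nabla U|\big(v'(\tau),v'_*(\tau)\big)\dd\tau,
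\end{equation}
where $v'(\tau),v'_*(\tau)$ are the post-collisional velocities with deviation angle $\tau$.

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{Lstab} with $\tilde B=B^0$, $u=f^0$ and $\delta=\theta_0=e^{-1/s}$. By \eqref{split} and the monotonicity of $\omega$,
\[
\frac\eta\delta\le Cs,\qquad \omega(\delta)\le s\int_{\theta_0}^1\frac{\omega(r)}r\dd r .
\]
It remains to estimate $Q_{B^0-B_>}(u,u)$. Put $U=u\otimes u$ and
\[
\Delta(t,\theta)=\iiint\A|U'-U|\,P^4\dd v\dd v_*\dd x .
\]
The operation $U\mapsto\A U'$ preserves integrals over $\R^6$. Since $\|u(t)\|_{L^1_5}\le C$, this gives $\Delta\le C\Lambda_u$.

For $\theta\le1$, let $\tilde u$ be the mollification of $u$ in $v$ at scale $\theta$. Write $U=\tilde u\otimes\tilde u+(U-\tilde u\otimes\tilde u)$ and apply \eqref{arc} to the first part. We obtain
\[
\Delta(t,\theta)\le C\Lambda_u\big(\|u-\tilde u\|_{L^1_5}+\theta\|\nabla_v\tilde u\|_{L^1_5}\big)\le C\Lambda_u\sup_{|w|\le\theta}\|u(t,\cdot,\cdot-w)-u(t)\|_{L^1_5}.
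\]
At time $t$, the translation by $w$ in velocity is $u_\xi$ with $\xi=(-tw,w)$. Cutting the translation in $x$ into steps of length at most $\theta$ gives $\|\fin(\cdot-\xi)-\fin\|_{L^1_5}\le C(1+t)\omega(\theta)$. By Lemma \ref{Ltr},
\[
\Delta(t,\theta)\le C(1+t)\Lambda_u\,\omega(\theta),\qquad \theta\le1 .
\]
We now use \eqref{diff} for $\theta>\theta_0$, and $B^0\le\br z$ for $\theta\le\theta_0$. This yields
\[
\|Q_{B^0-B_>}(u,u)\|_{L^1_2}\le C\theta_0^2\Lambda_u+Cs\int_{\theta_0}^{\pi/2}\Delta(t,\theta)\frac{\mathrm d\theta}\theta\le Cs(1+t)\Lambda_u\Big(1+\int_{\theta_0}^1\frac{\omega(r)}r\dd r\Big).
\]
Integration in time gives \eqref{rate}.
\end{proof}

\section{Uniform-in-time estimate on the torus}\label{S5}

In this section $\Omega=\TT^3$, and $f^0$ satisfies \eqref{hyp}. Constants may depend on $f^0$. Put
\[
\mathcal L_gh=Q^0(g,h)+Q^0(h,g).
\]
We say that $h$ has \emph{zero moments} if $\iint h\,(1,v,|v|^2)\dd x\dd v=0$. We use the following result of Gualdani, Mischler and Mouhot \cite[Theorem 4.2]{GMM}. The semigroup $\mathcal S(t)$ of the equation $\T h=\mathcal L_Mh$ satisfies, for some $\lambda>0$,
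\begin{equation}\label{gmm}
\|\mathcal S(t)h\|_{L^\infty_{11}}\le Ce^{-2\lambda t}\|h\|_{L^\infty_{11}}\qquad\text{if $h$ has zero moments.}
\end{equation}
By \eqref{hyp}, $\nu:=\nu_{B^0}(f^0)=\pi\int|v-v_*|f^0_*\dd v_*\ge\nu_0\br v$ for some $\nu_0>0$. We decrease $\lambda$ so that $\lambda\le\min(\lambda_0,\nu_0/4)$, and we put
\[
[h]_k=\sup_{t\ge0}e^{\lambda t}\|h(t)\|_{L^\infty_k}.
\]

\begin{lem}\label{Lbil}
If $|E(|z|,\theta)|\le e(\theta)\br z$, then
\begin{equation}\label{bil}
\|Q_E(g,h)\|_{L^\infty_{11}}\le C\|g\|_{L^\infty_{12}}\|h\|_{L^\infty_{12}}\int e\dd\sigma .
\end{equation}
For any kernel $E$,
\begin{equation}\label{src}
[Q_E(f^0,f^0)]_{11}\le C\iint|E|\,\theta\,\br z^{-8}\dd\sigma\dd z .
\end{equation}
\end{lem}

\begin{proof}
In \eqref{bil} the loss term is immediate. For the gain term, conservation of energy gives
\[
\br z\br{v'}^{-12}\br{v'_*}^{-12}\le CP^{-11}\big(\br{v'_*}^{-12}+\br{v'}^{-12}\big).
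\]
We apply $\A$, integrate in $v_*$, and show that the result is at most $C\br v^{-11}$ uniformly in $\theta$. For the first summand this follows from \eqref{cv}. For the second summand there are two regions. Where $|v'-v|\le\frac12\br v$, we use $\br{v'}\ge\frac12\br v$ and $\int P^{-11}\dd v_*\le C$. Elsewhere $P^{-11}\le C\theta^{11}\br v^{-11}$, which absorbs the factor $\sin^{-3}\frac\theta2$ in \eqref{cv}.

For \eqref{src}, apply \eqref{arc} to $U=f^0\otimes f^0-M\otimes M$. Since $M'M'_*=MM_*$, \eqref{hyp} gives
\[
|(f^0)'(f^0)'_*-f^0f^0_*|\le Ce^{-\lambda t}\theta|z|P^{-20}\le Ce^{-\lambda t}\theta\br z^{-8}\br v^{-11}.\qedhere
\]
\end{proof}

\begin{lem}\label{Llin}
Suppose that $[J]_{11}<\infty$ and that $J(t)$ has zero moments for all $t$. Then the problem $\T h=\mathcal L_{f^0}h+J$, $h(0)=0$, has a unique solution which is locally bounded in time with values in $L^\infty_{12}$. It satisfies $[h]_{12}\le C[J]_{11}$.
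\end{lem}

\begin{proof}
Write $\mathcal L_{f^0}=\mathcal K-\nu$. We first prove an estimate of Carleman--Arkeryd type \cite{Ark}:
\begin{equation}\label{K}
\br v^{12}|\mathcal Kh|\le\tfrac12\nu\|h\|_{L^\infty_{12}}+C_1\|h\|_{L^\infty_{11}} .
\end{equation}
Carleman's representation reads
\[
\mathcal Kh(v)=2\int\frac{f^0(w)}{|v-w|}\Big(\int_{\Pi}h\Big)\dd w-f^0(v)\nu_{B^0}(h),
\]
where $\Pi$ is the plane through $v$ orthogonal to $v-w$. Let $d$ be the distance from $\Pi$ to the origin. Then $d^2\ge|v|^2-|w|^2$, so $\br v\le\br d\br w$. Also $\int_\Pi\br\cdot^{-12}=\frac\pi5\br d^{-10}$. Therefore
\[
\br v^{12}|\mathcal Kh|\le\Big(\frac{2\pi}5\br v\int f^0(w)\frac{\br v}{|v-w|}\frac{\br v^{10}}{\br d^{10}}\dd w+C\Big)\|h\|_{L^\infty_{12}} .
\]
Let $\rho=\int f^0\dd v$. Splitting the last integral at $|w|=|v|^{1/2}$, we see that it is at most $\rho+o(1)$ as $|v|\to\infty$, uniformly in $(t,x)$. Since $\nu=\pi\rho|v|+O(1)$ and $\frac25<\frac12$, \eqref{K} holds for large $|v|$. For bounded $|v|$, the representation gives $|\mathcal Kh|\le C\|h\|_{L^\infty_{11}}$. This proves \eqref{K}.

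Along characteristics, the equation reads
\[
h^\#(t)=\int_0^te^{-\int_\tau^t\nu^\#}(\mathcal Kh+J)^\#(\tau)\dd\tau .
\]
By \eqref{K}, the right side is a contraction with constant $\frac12$ for the norm $\sup_te^{-2C_1t}\|h(t)\|_{L^\infty_{12}}$. This gives existence, uniqueness, and
\begin{equation}\label{crude}
\|h(t)\|_{L^\infty_{12}}\le Ce^{2C_1t}[J]_{11}.
\end{equation}
In the rest of the proof, the norms of $h$ are taken over an arbitrary bounded time interval, so that they are finite. Since $\frac12\nu\le\frac23(\nu-\lambda)$, the same formula gives
\[
[h]_{12}\le\tfrac23[h]_{12}+C[h]_{11}+C[J]_{11}.
\]
On the other hand, $\T h=\mathcal L_Mh+(J+\mathcal L_{f^0-M}h)$, and the term in parentheses has zero moments. By \eqref{gmm}, \eqref{bil}, \eqref{hyp} and \eqref{crude}, for any $T_1>0$,
\[
[h]_{11}\le C[J]_{11}+C\sup_t\|h(t)\|_{L^\infty_{12}}\le Ce^{2C_1T_1}[J]_{11}+Ce^{-\lambda T_1}[h]_{12}.
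\]
We insert this in the preceding inequality and choose $T_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{Lbil} and \ref{Llin}, \eqref{F} has a solution with $[F]_{12}<\infty$. Since $\|f^s-f^0\|_{L^1_2}\le2\|\fin\|_{L^1_2}$, it suffices to consider small $s$. We write $f=f^s$, and $O(s^\infty)$ for a quantity which is $O(s^j)$ for every $j$. Put
\[
\theta_0=e^{-1/\sqrt s},\qquad T_s=s^{-1/4},\qquad E=(B^s-B^0)\one_{\theta>\theta_0}\one_{|z|\le1/\theta_0},\qquad \tilde B=B^0+E\ge0 .
\]

\textbf{Step 1}: \emph{A global solution for $\tilde B$.}
By \eqref{HJ} and \eqref{zz}, $|E|\le e(\theta)\br z$ with $e=C(s\theta^{-2}+\sqrt s)\one_{\theta>\theta_0}$, and $\int e\dd\sigma\le C\sqrt s$. By Lemma \ref{Lker}, \eqref{src} and dominated convergence,
\begin{equation}\label{srcconv}
[Q_E(f^0,f^0)-sQ_{\dot B}(f^0,f^0)]_{11}=o(s).
\end{equation}
The function $u=f^0+h$ solves $\T u=Q_{\tilde B}(u,u)$, $u(0)=\fin$, if
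\[
\T h=\mathcal L_{f^0}h+Q_E(f^0,f^0)+\mathcal N(h),\qquad h(0)=0,
\]
where $\mathcal N(h)=Q_E(f^0,h)+Q_E(h,f^0)+Q_{\tilde B}(h,h)$. The source has zero moments. By \eqref{bil},
\[
[\mathcal N(h_1)-\mathcal N(h_2)]_{11}\le C\big(\sqrt s+[h_1]_{12}+[h_2]_{12}\big)[h_1-h_2]_{12}.
\]
Lemma \ref{Llin} and the contraction principle give a solution with $[h]_{12}\le Cs$. Then $[\mathcal N(h)]_{11}\le Cs^{3/2}$. Applying Lemma \ref{Llin} to $h-sF$ and using \eqref{srcconv}, we find
\begin{equation}\label{exp}
[u-f^0-sF]_{12}=o(s),\qquad [u-M]_{12}\le C .
\end{equation}

We check that $u\ge0$. Its negative part satisfies
\[
\T u_-\le Q^+_{\tilde B}(u_+,u_-)+Q^+_{\tilde B}(u_-,u_+)-u_-\nu_{\tilde B}(u).
\]
Integrating against $\br v^2$ gives $\frac{\mathrm d}{\mathrm dt}\|u_-\|_{L^1_2}\le\iint\tilde B|u_*|u_-\br{v_*}^2\dd V\dd x\le C\|u_-\|_{L^1_2}$. Hence $u_-=0$, and $u$ is a strong solution with $\Lambda_u\le C$.

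\textbf{Step 2}: \emph{$t\le T_s$.}
We have $\omega(r)\le Cr$, $\eta\le C\theta_0$ and $\int|\tilde B-B_>|\dd\sigma\le C\theta_0\br z^2$. Lemma \ref{Lstab} with $\delta=\theta_0^{1/2}$ gives, for small $s$,
\begin{equation}\label{close}
\sup_{t\le T_s}\|f(t)-u(t)\|_{L^1_2}\le Ce^{CT_s}\theta_0^{1/2}\le\theta_0^{1/3}.
\end{equation}

\textbf{Step 3}: \emph{Entropy dissipated before $T_s$.}
We claim that
\begin{equation}\label{diss}
H(\fin)-H(u(T_s))\le\int_0^{T_s}\!\!\int D_{B^s}(f)\dd x\dd t+O(s^\infty).
\end{equation}
Let $\epsilon=\theta_0^{1/12}$ and $\Phi(r)=\int_0^r(1+\log(\tau\vee\epsilon))\dd\tau$. Then $0\le\Phi(r)-r\log r\le4\sqrt{\epsilon r}$. Since $u\le C\br v^{-12}$, the integral $\iint\Phi(u)$ differs from $H(u)$ by at most $C\sqrt\epsilon$. Put
\[
w=u\vee\epsilon,\qquad a=uu_*,\qquad a'=u'u'_*,\qquad \ell=\log\frac{ww_*}{w'w'_*}.
\]
Then $|\ell|\le\log A$ with $A=C\epsilon^{-2}$, and
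\[
-\frac{\mathrm d}{\mathrm dt}\iint\Phi(u)\dd x\dd v=\frac14\iint\tilde B(a-a')\ell\dd V\dd x .
\]
Define
\[
j_A(a,a')=|a-a'|\min\Big(\Big|\log\frac a{a'}\Big|,\log A\Big),\qquad D^A(g)=\frac14\int B_>\,j_A(gg_*,g'g'_*)\dd V\le D_{B^s}(g).
\]
By symmetry it suffices to consider the region $a>a'$. If $u\wedge u_*\ge\epsilon$, then $\ell\le\log(a/a')$, and so $(a-a')\ell\le j_A(a,a')$. If $u\wedge u_*<\epsilon$, we use $(a-a')\ell\le a\log A$ and $u\one_{u<\epsilon}\le C\sqrt\epsilon\br v^{-6}$. Replacing $\tilde B$ by $B_>$ costs at most $C\theta_0\log A$. Thus
\[
-\frac{\mathrm d}{\mathrm dt}\iint\Phi(u)\dd x\dd v\le\int D^A(u)\dd x+C\sqrt\epsilon\log A .
\]
The function $j_A$ is Lipschitz with constant $CA$. Hence, at the points $(t,x)$ where $|f-u|_{L^1_1}\le1$,
\[
D^A(u)\le D^A(f)+CA|f-u|_{L^1_1}.
\]
The same inequality holds at the other points, because $D^A(u)\le C\log A$. Integrate over $[0,T_s]$ and use \eqref{close}. The total error is at most $CT_s(\sqrt\epsilon\log A+A\theta_0^{1/3})$. Since $A\theta_0^{1/3}=C\theta_0^{1/6}$, this is $O(s^\infty)$, and \eqref{diss} follows.

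\textbf{Step 4}: \emph{$t\ge T_s$.}
The function $r\log r$ is $\frac12$-H\"older on bounded intervals. So \eqref{exp} gives
\[
|H(u(T_s))-H(M)|\le Ce^{-\lambda T_s/2}=O(s^\infty).
\]
By \eqref{diss} and the entropy inequality, $H(f(t))\le H(M)+O(s^\infty)$ for all $t\ge T_s$. Now $f(t)$ has the same mass and momentum as $M$, and no more energy. Therefore
\[
\iint f\log\frac fM\dd x\dd v\le H(f(t))-H(M)\le O(s^\infty).
\]
Pinsker's inequality gives $\|f(t)-M\|_{L^1}=O(s^\infty)$. Using the mass and the energy once more,
\[
\|f(t)-M\|_{L^1_2}\le2\|(M-f(t))_+\|_{L^1_2}\le2\|M\|_{L^1_4}^{1/2}\|f(t)-M\|_{L^1}^{1/2}=O(s^\infty).
\]
Also, $\|u(t)-M\|_{L^1_2}\le Ce^{-\lambda T_s}$ for $t\ge T_s$. Together with \eqref{close}, this proves
\[
\sup_{t\ge0}\|f^s(t)-u(t)\|_{L^1_2}=O(s^\infty),
\]
with constants independent of the choice of $f^s$. The theorem follows from \eqref{exp}.
\end{proof}

\end{document}
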